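# The five-sphere partition function of the Seiberg theories to all orders in N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete large $N$ expansion of the triple sine integral which gives the perturbative partition function of the $USp(2N)$ Seiberg theories on a squashed five-sphere. Every coefficient is explicit, apart from an additive constant. The leading term proves the $N^{5/2}$ law of Jafferis and Pufu, the coefficient of $\log N$ is always $-1/48$, and the decaying terms are quintuple Hodge integrals.

## 1. Introduction

Seiberg's theories [S] are the basic examples of five-dimensional superconformal field theories with a gravity dual. Localization reduces their perturbative partition function on $S^5$ to an $N$-fold integral. Jafferis and Pufu [JP] found by a saddle point calculation that its logarithm grows like $N^{5/2}$, in agreement with supergravity. In three dimensions the corrections to the analogous $N^{3/2}$ law are summed by an Airy function [FHM]. In five dimensions the problem of finding the corrections has remained open. In this paper we prove the $N^{5/2}$ law and compute the corrections to all orders.

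### 1.1. The matrix integral

Fix positive numbers $\omega_1,\omega_2,\omega_3,\epsilon_1,\epsilon_2$ with
$$\omega_1+\omega_2+\omega_3=\epsilon_1+\epsilon_2=:\Omega .$$
Put $\Pi=\omega_1\omega_2\omega_3$ and $|\omega|^2=\sum\omega_i^2$. Fix also an integer $0\le N_f\le7$ and real numbers $m_0,\dots,m_{N_f}$, and put $n_0=8-N_f$. Let $S_3(z)=\Gamma_3(z)^{-1}\Gamma_3(\Omega-z)^{-1}$ be the triple sine function with periods $\omega_i$. The partition function [CFLW, (2.21)] is
$$Z_N=\frac{S_3'(0)^N}{2^NN!\,S_3(\epsilon_1)^{N-1}}\int_{\mathbb R^N}\prod_{j<k}\frac{S_3(\pm ix_j\pm ix_k)}{S_3(\epsilon_1\pm ix_j\pm ix_k)}\prod_j\frac{S_3(\pm2ix_j)\,e^{-\pi m_0x_j^2/\Pi}}{\prod_{f=1}^{N_f}S_3(\frac\Omega2+im_f\pm ix_j)}\frac{dx_j}{2\pi},\tag{1.1}$$
where a product over all choices of sign is understood.

The $\omega_i$ describe the squashing. The $m_f$ with $f\ge1$ are fundamental masses, $m_0=4\pi^2/g_{YM}^2$, and $\epsilon_1-\Omega/2$ corresponds to an imaginary mass for the antisymmetric hypermultiplet. The conformal theory on the round sphere has $\omega_i=1$, $\epsilon_a=3/2$ and all $m_f=0$.

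### 1.2. The expansion

Introduce
$$\hat N=N-\frac12+\frac1{2\epsilon_1\epsilon_2}\Big(\frac{\Omega^2+|\omega|^2}2-\frac{n_0(|\omega|^2+\epsilon_1^2+\epsilon_2^2)}{24}+\frac{m_0^2}{n_0}+\sum_{f\ge1}m_f^2\Big),\qquad R=\sqrt{\frac{2\epsilon_1\epsilon_2\hat N}{n_0}},$$
$$s_k=\sum_i\omega_i^k-\sum_a\epsilon_a^k,\qquad p_k=(2\pi)^ks_{-k}.$$
Let $c_t=\sum t^jc_j(\mathbb H)$ be the Chern polynomial of the Hodge bundle on $\overline{\mathcal M}_{g,k}$, and define the quintuple Hodge class
$$\Theta=\prod_{i=1}^3c_{-2\pi/\omega_i}\prod_{a=1}^2c_{2\pi/\epsilon_a}=\exp\Big(-\sum_{k\ge1}(2k-2)!\,p_{2k-1}\operatorname{ch}_{2k-1}(\mathbb H)\Big).$$

**Theorem 1.1.** *There is a constant $C_0$, independent of $N$, such that for every $G\ge1$, as $N\to\infty$,*
$$\begin{aligned}\log Z_N={}&\frac{8\pi\epsilon_1\epsilon_2}{15\,\Pi}\hat N^2R-\frac{n_0\zeta(3)s_3}{12\pi^2\Pi}\hat N-\frac{p_1}{24}R-\frac1{48}\log\hat N+C_0\\
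&+\frac{\pi m_0}{\Pi}\Big[\Big(\frac{s_2}{24}+\frac{m_0^2}{3n_0^2}\Big)\hat N-\frac{\epsilon_1\epsilon_2}{n_0}\hat N^2\Big]\\
&+\sum_{g=2}^G\Big(\frac{\Pi}{4\pi n_0\hat N}\Big)^{g-1}\sum_{k=0}^{3g-3}\frac{(-R)^{-k}}{k!}\int_{\overline{\mathcal M}_{g,k}}\Theta\,\psi_1^2\cdots\psi_k^2+O(N^{-G}).\end{aligned}$$

Mumford's values $\int c_1^3=1/2880$ and $\int c_1c_2=1/5760$ on $\overline{\mathcal M}_2$ give $\int_{\overline{\mathcal M}_2}\Theta=(p_3-p_1^3)/17280$. We deduce

**Corollary 1.2.** *For the conformal theory on the round sphere, $\hat N=N+\frac56-\frac{5n_0}{72}$ and*
$$\log Z_N=\frac{9\sqrt2\,\pi}{5\sqrt{n_0}}\hat N^{5/2}+\frac{5n_0\zeta(3)}{16\pi^2}\hat N-\frac{5\pi}{12\sqrt{2n_0}}\hat N^{1/2}-\frac{\log\hat N}{48}+C_0-\frac{\pi^2}{3888\,n_0\hat N}+O(N^{-3/2}).$$

**Remark 1.3.** Apart from $C_0$ and the second line of Theorem 1.1, which is odd in $m_0$, the parameters $m_f$ enter only through $m_0^2/n_0+\sum_{f\ge1} m_f^2$. The resulting relation between flavour central charges was found at leading order in [CFLW], as evidence for symmetry enhancement. It therefore holds in every $N$-dependent term.

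**Remark 1.4.** Our results concern the integral (1.1), which omits instantons. We do not compute $C_0$. It depends on the eigenvalues near the origin, whose density stays bounded.

### 1.3. Earlier work and method

The leading term was derived in [JP] for the round sphere, and in [AFGRS] with squashing. The leading dependence on the masses is in [CFLW]. These are continuum saddle point calculations with remainder $O(N^{3/2})$ at the conformal point. I know of no earlier determination of that remainder, rigorous or otherwise. For a related three-dimensional integral, corrections were studied numerically in [LL].

The closest rigorous work is that of Borot, Guionnet and Kozlowski. They obtained all-order expansions for gases whose support stays bounded [BGK1]. For the sinh-model, with support of length $N^\alpha$ and $\alpha<1/6$, they obtained an expansion up to $o(1)$ [BGK2]. In (1.1) the support has length of order $N^{1/2}$, and there is no small parameter near the origin.

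We avoid the origin by studying $Z_{N+1}/Z_N$. We show that this ratio depends only on a window of length $(\log N)^2$ at the outer edge, and we compute it there by loop equations.

Several ingredients are borrowed.

- Wiener–Hopf analysis of an edge appears in [BGK2, CGZ].
- The bootstrap of loop equations follows [BG].
- Convexification and the Helffer–Sjöstrand method [HS] were applied to log-gases in [BEY, EY].
- The relation between loop equations and intersection numbers is that of [E, DOSS], which we verify directly using Givental's formalism [Gi].

Quintuple Hodge integrals also arise in the Gromov–Witten theory of Calabi–Yau fivefolds [GPS].

## 2. The interaction and its factorisation

In this section we describe the pair potential in (1.1) and solve its equilibrium problem on a half-line.

### 2.1. Triple sine functions

For $0<\operatorname{Re}z<\Omega$ and $y=z-\Omega/2$ one has [N, Prop. 2]
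$$\log S_3(z)=-\frac{\pi i}{6\Pi}\Big(y^3-\frac{|\omega|^2y}4\Big)-\int_{\mathbb R+i0}\frac{e^{zs}}{\prod(e^{\omega_is}-1)}\frac{ds}s .$$
Put $T_a(x)=-\log S_3(a\pm ix)$ and $\delta=a-\Omega/2$. Since $S_3(z)=S_3(\Omega-z)$, we obtain for $x>0$
$$T_a(x)=\frac\pi\Pi\Big(\frac{x^3}3-\Big(\delta^2-\frac{|\omega|^2}{12}\Big)x\Big)+\int_{\mathbb R+i0}\frac{e^{ixs}\cosh\delta s}{4s\prod\sinh(\omega_is/2)}\,ds .\tag{2.1}$$
This extends to $a=0$ by continuity. Moving the contour upwards shows that the integral decays exponentially.

The pair potential $W=T_0-T_{\epsilon_1}$ therefore satisfies
$$W(x)=-A|x|+w(x),\qquad \hat w(s)=\frac{\kappa(s)-2A}{s^2},\tag{2.2}$$
$$A=\frac{\pi\epsilon_1\epsilon_2}\Pi,\qquad\kappa(s)=\pi s\,\frac{\prod_a\sinh(\epsilon_as/2)}{\prod_i\sinh(\omega_is/2)}.$$
The function $\kappa$ is positive, $\kappa(0)=2A$, and $\kappa-2\pi|s|$ decays exponentially. We write $\kappa(D)$ for the Fourier multiplier, which is convolution with $-W''$.

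One special case is elementary:
$$\omega=(o,o,o),\quad\epsilon=(2o,o),\quad o=2\pi/A\quad\Longrightarrow\quad W=-2\log|2\sinh(Ax/2)|.\tag{2.3}$$
Two kernels with the same $A$ differ by a function whose Fourier transform is holomorphic and exponentially decaying in a strip. The difference then has the same two properties. Comparing with (2.3), we see that $W+2\log|x|$ extends holomorphically to a strip, and that $w$ decays exponentially with all its derivatives. The function $u(x)=w(x)+2\log x$ on $x>0$ extends smoothly to $\mathbb R$.

### 2.2. The Wiener–Hopf factor

We have $\kappa(s)=K(is)K(-is)$, where
$$K(z)=\sqrt{2A}\;\frac{\prod_i\omega_i^{-\omega_iz/2\pi}\,\Gamma(1+\omega_iz/2\pi)}{\prod_a\epsilon_a^{-\epsilon_az/2\pi}\,\Gamma(1+\epsilon_az/2\pi)}.$$
This is holomorphic and non-vanishing for $\operatorname{Re}z>-2\pi/\Omega$. At the origin
$$K(z)=\sqrt{2A}\,e^{k_1z+k_2z^2+k_3z^3+\cdots},\qquad k_2=\frac{s_2}{48},\quad k_3=-\frac{\zeta(3)s_3}{24\pi^3}.\tag{2.4}$$
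At infinity Stirling's formula gives
$$\frac{K(z)}{\sqrt{2\pi z}}\sim\exp\Big(\sum_{k\ge1}r_kz^{1-2k}\Big)=:\sum_{l\ge0}R_lz^{-l},\qquad r_k=\frac{B_{2k}\,p_{2k-1}}{2k(2k-1)}.\tag{2.5}$$

Put $K_\pm=K(\pm\partial_x)$, so that $\kappa(D)=K_+K_-$. The operators $K_+^{\pm1}$ are convolutions with distributions supported on $[0,\infty)$. These are smooth away from $0$ and decay exponentially. Their expansions at $0$ follow from (2.5) by the rule $z^{-a}\mapsto x_+^{a-1}/\Gamma(a)$.

**Lemma 2.1.** *The functions $\alpha,\beta$ on $(0,\infty)$ with Laplace transforms $1/(zK)$ and $K/z^2$ satisfy $\alpha\asymp\min(\sqrt x,1)$ and $\beta\asymp\sqrt x+x$.*

*Proof.* The behaviour at $0$ and $\infty$ follows from (2.5) and (2.4), so only positivity is in question. Let $d(t)=1/t-1/(e^t-1)\in(0,\frac12)$. By the standard integral for the digamma function, $K'/K$ is the Laplace transform of
$$\vartheta(t)=\sum_id(2\pi t/\omega_i)-\sum_ad(2\pi t/\epsilon_a)\in(-1,\tfrac32).$$
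Differentiating the two transforms gives $x\alpha=(1+\vartheta)*\alpha$ and $x\beta=(2-\vartheta)*\beta$. Both kernels are positive, so neither function can have a first zero. ∎

**Lemma 2.2.** *Let $F$ be smooth, with derivatives of polynomial growth and $F(0)=0$. Put*
$$I_-F=K_-^{-1}(1_{x<0}F'),\qquad I_+F=K_+(1_{x>0}F).$$
*Then $I_\pm F$ is supported on $\pm x\ge0$, and $\kappa(D)I_-F+(I_+F)'=K_+F'$. The function $|x|^{-1/2}(2\pi I_-F+I_+F)$ is smooth across $0$ and depends continuously on $F$.*

*Proof.* The first two statements are immediate. The exponent in (2.5) is odd, so $1/K(z)\sim(2\pi z)^{-1/2}\sum R_l(-z)^{-l}$. Hence for $F=x^k/k!$ both $I_+F$ and $2\pi I_-F$ have, on their respective half-lines, the termwise differentiable expansion
$$\sqrt{2\pi|x|}\,\sum_lR_l\frac{x^{k+l-1}}{\Gamma(k+l+\frac12)}.$$
If $F$ vanishes to high order at $0$ then so do $I_\pm F$. Now apply Taylor's theorem. ∎

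### 2.3. The equilibrium at an edge

Let $V$ be a real polynomial of degree at most three, and let $N\in\mathbb R$. Put
$$P=K_+^{-1}(V-2ANx).$$
Suppose that $P$ has a local minimum at $b$, and set
$$\lambda=P''(b),\qquad\tau=P''',\qquad\varrho=\lambda/\sqrt{2A}.$$
We always assume that $\lambda$ is large and $\tau$ is bounded.

With the origin moved to $b$, define the density $\rho=I_-P'$. Define the effective potential $\zeta$ by $\zeta'=I_+P'$ and $\zeta(b)=0$. Then $M(x)=\int_x^\infty\rho$ equals $-K_-^{-1}(1_{x<b}P')$, and so
$$\zeta'=V'-\kappa(D)(N-M)=V'-2AN+2AM+w'*\rho.\tag{2.6}$$
For $y>0$ we have
$$\rho(b-y)=\lambda\alpha(y)-\tau\int_0^y\alpha,\qquad\zeta'(b+y)=\lambda\beta(y)+\tau\int_0^y\beta.\tag{2.7}$$
By Lemma 2.1 the first terms are positive, and they dominate for $y=O(\sqrt\lambda)$. If $\tau\ge0$ then $\zeta(b+y)\ge c\lambda y^2$ for all $y>0$. Finally, for $x<b$,
$$N-M=\kappa(D)^{-1}V'+O(\lambda e^{-c(b-x)}),\qquad\rho=V''/2A+O(\lambda e^{-c(b-x)}).\tag{2.8}$$

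## 3. Two gases and their concentration

Here we rewrite (1.1) as a gas of ordered particles, introduce a shorter gas with the same edge, and show that both stay close to $\rho$.

### 3.1. Definitions

For $x_{m+1}<\dots<x_N$ put
$$H_0=\sum_j\big(V(x_j)-2A(j-\tfrac12)x_j\big)+\sum_{i<j}w(x_j-x_i).$$
Only the number of particles $n=N-m$ needs to be an integer. Two equivalent forms are
$$\begin{aligned}H_0&=\sum_j\big(V(x_j)-A(m+N)x_j\big)+\sum_{i<j}W(x_i-x_j)\\
&=\sum_j\big(V(x_j)-2ANx_j+Ax_j\big)+\sum_{i<j}\big(w(x_i-x_j)+2A\min(x_i,x_j)\big).\end{aligned}\tag{3.1}$$

Restrict (1.1) to the chamber $0<x_1<\dots<x_N$ and use (2.1). Since $u(0)=2\log(S_3(\epsilon_1)/S_3'(0))$, this gives
$$Z_N=S_3(\epsilon_1)\,e^{-c_*N}\int e^{-H}dx,\qquad c_*=\log2\pi+\tfrac12u(0),\tag{3.2}$$
$$H=H_0+\sum_{i<j}w(x_i+x_j)+\sum_jv_0(x_j).$$
Here $m=0$. The function $v_0$ decays exponentially and is $-2\log x+O(1)$ at $0$, and
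$$V=\frac\pi\Pi\Big[\frac{n_0x^3}3+m_0x^2+\Big(\epsilon_1\epsilon_2-\frac{\Omega^2+|\omega|^2}2+\frac{n_0|\omega|^2}{12}-\sum_{f\ge1}m_f^2\Big)x\Big].\tag{3.3}$$
We call this the *symplectic gas*. It has $b\asymp\lambda\asymp\sqrt N$, and $\tau$ is a positive constant.

Throughout, $\ell$ denotes a number comparable to $(\log\lambda)^2$, held fixed when gases are compared. A quantity is *negligible* if it is $O(\lambda^{-s})$ for every $s$. An event is *overwhelming* if its complement has negligible probability.

A *model gas* has Hamiltonian $H_0$, with $\tau\ge0$ and $10\ell\le n/\varrho\le100\ell$. Its particles are confined by a wall at distance $\asymp\sqrt\lambda$ to the left of $b$. The wall may be omitted if $\tau=0$. Estimates for model gases are uniform for bounded $\tau$ and for $(\omega,\epsilon)$ in compact sets.

For either gas write
$$Z(N)=\int e^{-H},\qquad\mu=\sum\delta_{x_j},\qquad h(x)=\#\{j:x_j>x\}-M(x).$$

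**Proposition 3.1.** *(i) In a model gas, the event that $\int_{b-8\ell}^\infty h^2\le\lambda^{1+o(1)}$ and $x_N\le b+\ell$ is overwhelming. The moments of $(x_N-b)_+$ are polynomially bounded in $\lambda$.*

*(ii) In both gases, the event that $|h|\le\lambda^{24/25}$ on $[b-7\ell,\infty)$ is overwhelming.*

### 3.2. An energy estimate

For a signed measure $\nu$ of mass zero put $\mathcal E(\nu)=\frac12\iint_{x\ne y}W(x-y)\,d\nu\,d\nu$.

**Lemma 3.2.** *Let $\lambda\le n\le\lambda^C$. Let $0\le\rho_0\le\lambda^C$ have mass $n$ and support in an interval of length $O(n)$, contained in an interval $I$. Give ordered $n$-tuples in $I$ a density proportional to $\exp(-\mathcal E(\mu-\rho_0)-\mu(U))$. Suppose that $\int_Ie^{-\zeta_0/2}\le\lambda^C$, and put $h_0(x)=(\mu-\rho_0)((x,\infty))$. Then*
$$\log\mathbb E\exp\Big(c\|h_0\|_2^2+\mu(U-\tfrac12\zeta_0)\Big)\le\rho_0(U)+Cn\log\lambda .$$

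*Proof.* Let $\delta$ be a large negative power of $\lambda$. Write $W=W_\delta+t_\delta$ with $t_\delta=\log(1+\delta^2/x^2)\ge0$. The contribution of $t_\delta$ to $\mathcal E$ is at least $-n\|\rho_0\|_\infty\|t_\delta\|_1\ge-1$.

The kernel $W_\delta$ is continuous, with $W_\delta(0)=O(\log\lambda)$. Its quadratic form, including the diagonal, is $\frac1{2\pi}\int\kappa_\delta|\hat h_0|^2$, where
$$\kappa_\delta=\kappa-2\pi|s|(1-e^{-\delta|s|})\ge ce^{-\delta|s|}.$$
Since $|\hat h_0|\le2n/|s|$, the frequencies $|s|>1/\delta$ contribute $O(n^2\delta)$ to $\|h_0\|^2$. Thus
$$\mathcal E(\mu-\rho_0)\ge c\|h_0\|_2^2-Cn\log\lambda.\tag{3.4}$$

Cut $\rho_0$ into $n$ consecutive probability densities $\rho^j$, and sample one particle from each. The mean of $\mathcal E$ is $-\frac12\sum_j\iint W\rho^j\rho^j$. This is at most $Cn$, because $-W\le C+A|x|$. By Jensen's inequality the partition function is at least $\exp(-\rho_0(U)-Cn\log\lambda)$. Combine this with (3.4). ∎

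### 3.3. Proof of Proposition 3.1

For $x<y$ in the region considered we have $h(y)\le h(x)+C\lambda(y-x)$. It follows that
$$\min(|h(x)|,\lambda)^3\le C\lambda\int_{x-1}^{x+1}h^2.\tag{3.5}$$

*Model gases.* Apply Section 2.3 to $V(-x)$ and $-m$, and reflect back. This gives a left edge at $b-(1+o(1))n/\varrho$, a counting function $m+M_-$, and an effective potential $\zeta_-$ which is non-negative up to the wall.

By (2.8), the functions $m+M_-$ and $N-M$ differ negligibly on $[b-9\ell,b-8\ell]$. Glue them there with a smooth cutoff, and let $\rho_0\ge0$ be the derivative of the result. By (3.1) and (2.6), Lemma 3.2 applies with $\zeta_0=\zeta+\zeta_-$ and with $U-\zeta_0$ negligible.

Markov's inequality gives $\|h_0\|^2+\mu(\zeta)\le C\lambda\ell\log\lambda$ with overwhelming probability, and with exponential tails. This proves (i). Part (ii) follows from (3.5).

*The symplectic gas: a global bound.* By (2.7) and (2.8) there is a constant $x_*>0$ such that $\rho>0$ on $[x_*,b)$ and $N-M(x_*)>0$. Let $\rho_0$ equal $\rho$ on $[x_*,\infty)$ and be constant on $(0,x_*)$, with total mass $N$. Writing a superscript $e$ for even extension, we have up to constants
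$$H=\tfrac12\mathcal E(\mu^e-\rho_0^e)+\mu(U),\qquad U=V+W*\rho_0^e+v_0-\tfrac12w(2\,\cdot).$$
Let $\mathcal N$ be the odd primitive of $\rho_0^e$. By (2.6),
$$(V+W*\rho_0^e)'=\zeta'+\kappa(D)(N-M-\mathcal N).$$
The last term is integrable on $(0,\infty)$ uniformly in $N$, because $N-M-\mathcal N$ vanishes beyond $x_*$. We can therefore normalise $U$ so that $U\ge\zeta-C$ and $\rho_0(U)\le CN$.

The proof of Lemma 3.2 now applies. The only new term in the sampling step is
$$\frac12\sum_j\Big(\int W(2x)\rho^j-\iint W(x+y)\rho^j\rho^j\Big).$$
Its linear parts cancel, and the rest is at most $CN$. Hence $\int_{x_*}^\infty h^2\le C\lambda^2\log\lambda$ with overwhelming probability.

*The symplectic gas: a local bound.* On this event some integer $p\in[b-2\sqrt\lambda,b-\sqrt\lambda]$ satisfies $\int_{p-2\ell}^{p+2\ell}h^2\le\lambda^{3/2+o(1)}$. By (3.5), one of the events
$$\mathcal A_p=\{|h|\le\Delta\text{ on }[p-\ell,p+\ell]\},\qquad\Delta=\lambda^{6/7},$$
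therefore occurs.

Fix $p$, and condition on the particles in $(0,p]$, assuming that $|h|\le\Delta$ on $[p-\ell,p]$. There remain $n\asymp\lambda^{3/2}$ particles. Put
$$\rho_0=\rho1_{(p,\infty)}+h(p)1_{[p,p+1]},\qquad\sigma=(\mu-\rho)1_{(-\infty,p]}+h(p)1_{[p,p+1]}.$$
By (3.1) and (2.6), the conditional law has the form of Lemma 3.2, up to a negligible change in the Hamiltonian, with
$$U=\zeta+w*\sigma+O(\Delta)1_{[p,p+1]}.$$

Let $w^\flat(x)=w(\max(|x|,1/\lambda))$. It has total variation $O(\log\lambda)$. Integration by parts shows that $w^\flat*\sigma$ is $O(\Delta\log\lambda)$ on $[p,\infty)$, and negligible beyond $p+\ell$.

The function $w-w^\flat$ is non-negative, is supported in $|x|\le1/\lambda$, and has integral $O(1/\lambda)$. So $(w-w^\flat)*\sigma$ is at least $-C$, vanishes beyond $p+2$, and has $\rho_0$-integral at most $C\Delta$.

Thus $\rho_0(U)\le\lambda^{13/7+o(1)}$. On $\mathcal A_p$ there are $O(\lambda\ell)$ particles in $[p,p+\ell]$, so $\mu(U-\zeta)\ge-\lambda^{13/7+o(1)}$. Lemma 3.2 with $\zeta_0=\zeta$ then gives $\int_{p+1}^\infty h^2\le\lambda^{13/7+o(1)}$ on $\mathcal A_p$, outside an event of negligible probability. By (3.5), $|h|\le\lambda^{20/21+o(1)}$ beyond $p+2$. A union bound over $p$ completes the proof. ∎

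## 4. Decoupling the edge

We now prove that the edge is insensitive to the far end of the gas.

**Proposition 4.1.** *Fix $V$, and let $N'-N$ be an integer between $0$ and $\lambda$. In passing from $N$ to $N'$, keep $m$ and the wall fixed.*

*(i) Up to a negligible error, $\log(Z(N')/Z(N))$ is the same for all model gases. If $V$ is given by (3.3) and $N$ is an integer, it is also the same for the symplectic gas.*

*(ii) The laws of the particles in $(-\infty,b-4\ell)$ for $N$ and for $N'$ differ negligibly in total variation.*

### 4.1. Reduction to a middle block

Define $\gamma_j$ near $b$ by $(\kappa(D)^{-1}V')(\gamma_j)=j$. Let $J_1,J_2,J_3$ be the sets of indices for which $\gamma_j-b$ lies in $[-4\ell,-3\ell)$, $[-3\ell,-2\ell)$ and $[-2\ell,-\ell)$ respectively. By Proposition 3.1(ii) and (2.8), every partition function may be restricted to the event
$$|x_j-\gamma_j|\le1/\ell\qquad(j\in J_1\cup J_2\cup J_3).\tag{4.1}$$
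On this event all interactions which cross an entire block are negligible. So are the terms of $H-H_0$ involving an index in or after $J_2$.

Write $y$ and $z$ for the coordinates in $J_1$ and $J_3$. Integrating over the coordinates in $J_2$ produces a function $\mathcal Z(y,z)$ which is the same for all the gases.

**Lemma 4.2.** *For ordered $y,y',z,z'$ satisfying (4.1), the quantity*
$$\log\frac{\mathcal Z(y,z)\,\mathcal Z(y',z')}{\mathcal Z(y,z')\,\mathcal Z(y',z)}$$
*is uniformly negligible.*

Fixing $y'$ and $z'$, the lemma factorises $\mathcal Z$ into a function of $y$ and a function of $z$. Up to negligible errors, the particles before $J_2$ are therefore independent of those after it. The weight of the former does not depend on $N$, and the weight of the latter does not depend on the choice of gas. This proves Proposition 4.1.

### 4.2. Proof of Lemma 4.2

Let $Q$ be the box (4.1) in the coordinates $J_2$. In this proof $H$ denotes the part of the Hamiltonian involving those coordinates.

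*Step 1: smoothing.* Put $\eta=\exp(-\ell^{3/4})$. Take a smooth non-decreasing function $\theta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define $L$ on $\mathbb R$ by
$$L(d)=-2\log d\quad(d\ge\eta),\qquad L''(d)=2\theta(d/\eta)/d^2.$$
For each pair $i<j$ put $d=x_j-x_i$, and replace $w(d)$ by $w_\eta(d)=L(d)+u(d)$. Drop the ordering constraint.

We claim that this changes $\log\mathcal Z$ negligibly. Let $x^*\in Q$ be the point for which $x^*_j-\gamma_j$ decreases linearly from $1/\ell$ to $-1/\ell$. All its gaps $d^*$, including those to $y$ and $z$, are at least $c/\lambda$. The divergence theorem gives $\mathbb E\langle\nabla H,x-x^*\rangle\le|J_2|$. Since $L'\le0$ and $dL'(d)\ge-2$, it follows that
$$\mathbb E\sum|L'(d)|\,d^*\le\lambda^C.$$
So the probability that some $d$ is less than $\eta$ is at most $\eta\lambda^C$. The same argument applies before smoothing, since that density is $C^1$ when extended by zero. The two integrands agree when all $d\ge\eta$, which proves the claim.

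*Step 2: convexity.* We claim that $H''\ge c\lambda$ on $Q$. Extending a vector $v$ by zero outside $J_2$, we have
$$\langle v,H''v\rangle=\sum V''(x_j)v_j^2+\sum_{i<j}w_\eta''(x_j-x_i)(v_i-v_j)^2.$$
Put $\mathsf k(x)=\theta(|x|/\delta)w''(x)$, where $\delta$ is a small constant such that $w''>0$ on $(0,\delta]$. Then $w_\eta''\ge\mathsf k$ for $d\ge\eta$. For $d<\eta$ we have $w''_\eta\ge-C$ and $\mathsf k=0$, and each index lies in only $o(\lambda)$ such pairs.

Also $V''(x_j)=2A\varrho+o(\lambda)$ and $x_j-x_i=(j-i)/\varrho+o(1)$. Up to $o(\lambda)|v|^2$, the form is therefore at least the Toeplitz form
$$2A\varrho|v|^2+\sum_{i<j}\mathsf k\big((j-i)/\varrho\big)(v_i-v_j)^2 .$$
By Poisson summation its symbol at frequency $s/\varrho\in[-\pi,\pi]$ is $\varrho(\kappa^\delta(s)+o(1))$, uniformly, where
$$\kappa^\delta(s)=2A+\int\mathsf k(x)(1-\cos sx)\,dx.$$

Integrating (2.2) by parts gives the same formula for $\kappa$, with $w''$ in place of $\mathsf k$. Hence $\kappa^\delta$ increases to $\kappa>0$, locally uniformly, as $\delta\to0$. For one small $\delta_0$ we have $\int\mathsf k>1$, so $\kappa^{\delta_0}(s)\ge1$ for large $|s|$ by the Riemann–Lebesgue lemma. Thus $\inf\kappa^\delta>0$ for small $\delta$, proving the claim.

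Now let $B=\operatorname{diag}(e^{a(x_j-b+3\ell)})$. For $i\ne j$ we have $|H''_{ij}|\le Cd^{-2}e^{-c|d|}$. The symmetric part of $BH''B^{-1}-H''$ has entries $H''_{ij}(\cosh ad-1)$, so its norm is $O(a^2\lambda)$ by Schur's test. For a small constant $a>0$ we obtain
$$\langle B^2v,H''v\rangle\ge c\lambda|Bv|^2.\tag{4.2}$$

*Step 3: decay of correlations.* Write $H=H^0+H^y+H^z$, separating the interactions with $y$ and with $z$. Interpolate linearly between $H^{y'}$ and $H^y$, and independently between $H^{z'}$ and $H^z$. Inequality (4.2) is preserved. The quantity in the lemma is then an average of the covariances of
$$\Psi_1=H^y-H^{y'},\qquad\Psi_2=H^z-H^{z'}.$$

For a vector field $v$ put $\nabla^*v=-\operatorname{div}v+\langle\nabla H,v\rangle$. Let $\xi$ be the gradient of the Neumann solution of $\nabla^*\nabla\phi=\Psi_1-\mathbb E\Psi_1$. Since $Q$ is convex, $\xi$ has square-integrable derivatives. It is tangent to the faces of $Q$, and
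$$\operatorname{Cov}(\Psi_1,\Psi_2)=\mathbb E\langle\xi,\nabla\Psi_2\rangle.$$
The faces are flat, so for every tangent field $v$ integration by parts gives the Helffer–Sjöstrand identity
$$\mathbb E\langle\nabla\Psi_1,v\rangle=\mathbb E(\nabla^*\xi\,\nabla^*v)=\mathbb E\Big(\sum_{i,j}\partial_i\xi_j\,\partial_iv_j+\langle v,H''\xi\rangle\Big).$$

Take $v=B^2\xi$. The double sum is at least $-a^2|B\xi|^2$, so (4.2) gives $\|B\xi\|_2\le\|B\nabla\Psi_1\|_2$. If $a$ is smaller than the decay rate of $w'$, then
$$|B\nabla\Psi_1|\le\lambda^C/\eta,\qquad|B^{-1}\nabla\Psi_2|\le\lambda^Ce^{-a\ell}/\eta.$$
The covariance is therefore $O(\lambda^C\eta^{-2}e^{-a\ell})$, which is negligible. ∎

## 5. Loop equations and Hodge integrals

In this section we compute the fluctuations at the edge of a model gas. We move $b$ to $0$ and put $V_N=V-2ANx$.

### 5.1. The loop equations

Test functions are smooth, with derivatives which decrease rapidly at $-\infty$ and grow at most polynomially at $+\infty$. For a test function $f$ define the smooth function
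$$Df(x,y)=\big(f(x)\partial_x+f(y)\partial_y\big)\big(W(x-y)+A(x+y)\big).$$
Its diagonal value is $-2f'+2Af$. Put
$$\mathcal S_f=\mu(fV_N')+\tfrac12\mu^{\otimes2}(Df).$$
Let $\partial_f$ be the derivation on polynomials in $\mu$ given by $\partial_f\mu(\varphi)=\mu(f\varphi')$. If $f$ vanishes near the wall, integration by parts using (3.1) gives
$$\mathbb E\big[(\mathcal S_f-\partial_f)\Psi\big]=0\tag{5.1}$$
for every such polynomial $\Psi$.

### 5.2. The Hodge potential

Put
$$F_g=\sum_n\frac1{n!}\int_{\overline{\mathcal M}_{g,n}}\Theta\prod_{i=1}^n\Big(\sum_kt_k\psi_i^k\Big),\qquad\mathcal D=\exp\sum_{g\ge0}F_g.$$
We use the variables $q_k=t_k-\delta_{k1}$, and write $\partial_k=\partial/\partial q_k$. We evaluate at
$$q_k=-P^{(k+1)}(b),\qquad\text{that is,}\qquad q=(0,-\lambda,-\tau,0,\dots).$$

By the dilaton equation and a dimension count, $F_0$ and its first two derivatives vanish at this point, and
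$$F_1=-\frac{\log\lambda}{24},\qquad F_g=\sum_{k=0}^{3g-3}\frac{(-\tau)^k}{k!\,\lambda^{2g-2+k}}\int_{\overline{\mathcal M}_{g,k}}\Theta\,\psi_1^2\cdots\psi_k^2\quad(g\ge2).\tag{5.2}$$
For $j\ge1$, the $j$-th derivatives of $F_g$ are polynomials in $\tau$ and $1/\lambda$ of size $O(\lambda^{2-2g-j})$, and only finitely many of them are non-zero. The string equation reads
$$\sum_kq_{k+1}\partial_kF_g=-\delta_{g1}\int_{\overline{\mathcal M}_{1,1}}\Theta=\delta_{g1}\frac{p_1}{24}.\tag{5.3}$$

We need two known results. Let $\mathcal D_0$ be the series $\mathcal D$ with $\Theta=1$. Put $a_k=(-1)^k\partial_k$ and $a_{-k-1}=-q_k$ for $k\ge0$, and
$$J_0(x)=\sum_{j\in\mathbb Z}a_j\frac{\sqrt{2\pi}\,x^{-j-3/2}}{\Gamma(-j-\frac12)}=-2\sum_{k\ge0}\Big(\frac{(2x)^{k-1/2}}{(2k-1)!!}\,q_k+\frac{(2k+1)!!}{(2x)^{k+3/2}}\,\partial_k\Big).$$
Colons indicate that derivatives are placed on the right.

* The Witten–Kontsevich theorem in Virasoro form [K, DVV] says that $(:\!J_0^2\!:+\frac1{4x^2})\mathcal D_0$ contains no negative powers of $x$.
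* Mumford's formula, in the form [FP, Prop. 2], says that $\mathcal D=e^{-\mathsf X}\mathcal D_0$. Here $\mathsf X=\sum r_k\mathsf X_k$, with $r_k$ as in (2.5), and
$$\mathsf X_k=-\sum_{i\ge0}q_i\partial_{i+2k-1}+\frac12\sum_{i=0}^{2k-2}(-1)^i\partial_i\partial_{2k-2-i}.$$

A direct check gives $[\mathsf X_k,a_j]=-a_{j+2k-1}$, and hence $e^{-\mathsf X}a_je^{\mathsf X}=\sum_lR_la_{j+l}$. By (2.5),
$$J:=e^{-\mathsf X}J_0e^{\mathsf X}=\sum_ja_je_j(x),$$
where $e_j$ is the expansion of $\partial^jK_+\delta$ as $x\to0^+$. Restoring normal order after conjugation changes each polar coefficient of $:\!J_0^2\!:$ by a scalar, given by a finite sum. So for every $f$,
$$\operatorname{Res}_{x=0}\big(f:\!J^2\!:\big)\mathcal D\ \text{ is a scalar multiple of }\mathcal D.\tag{5.4}$$

### 5.3. A formal solution

For a test function $\varphi$ put $Y=K_+^{-1}\varphi$ and $\mathbf t(\varphi)=(Y^{(k+1)}(0))_{k\ge0}$. Define formal moments of $\mu$, which are Laurent series in $1/\lambda$, by
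$$\langle e^{\mu(\varphi)}\rangle=\exp\Big(\rho(\varphi)+\frac12\int_{-\infty}^0(Y')^2\Big)\frac{\mathcal D(q+\mathbf t(\varphi))}{\mathcal D(q)}.\tag{5.5}$$

**Proposition 5.1.** *The functional $\langle\cdot\rangle$ satisfies (5.1) for every test function $f$.*

*Proof.* Suppose first that $f$ and $\varphi$ are polynomials times Gaussians. Inserting $\mu$ into the left side of (5.5) amounts to inserting $\hat\mu=\rho_\varphi+\sum\sigma_k\partial_k$ in front of $\mathcal D$, where
$$\rho_\varphi=\partial K_-^{-1}\big(1_{x<0}(P-Y)'\big),\qquad\sigma_k=(-\partial)^{k+1}K_-^{-1}\delta.$$
Inserting $\mu^{\otimes2}$ gives $:\!\hat\mu^{\otimes2}\!:$ plus a term independent of $\varphi$.

For a distribution $\sigma$ on $(-\infty,0]$, put $\mathsf F\sigma=(W'+A)*\sigma$. This is holomorphic in a strip slit along $(-\infty,0]$. The function $W'$ has residue $-2$ at $0$. So, for a contour surrounding the slit,
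$$\sigma\big(f(V_N-\varphi)'\big)+\tfrac12\sigma^{\otimes2}(Df)=-\frac1{8\pi i}\oint f\,\big((V_N-\varphi)'+\mathsf F\sigma\big)^2dx.\tag{5.6}$$

On the real axis, with principal values, we have $\mathsf F\partial=-K_+K_-$. Hence
$$(V_N-\varphi)'+\mathsf F\rho_\varphi=K_+\big(1_{x>0}(P-Y)'\big),\qquad\mathsf F\sigma_k=(-\partial)^kK_+\delta .$$
Both expressions vanish for $x<0$. The corresponding holomorphic functions therefore have opposite boundary values on the two sides of the slit. Each is $\sqrt x$ times a function whose only singularity in the strip is a pole at $0$.

Expanding as $x\to0^+$ identifies $(V_N-\varphi)'+\mathsf F\hat\mu$ with $J$, evaluated at $q+\mathbf t(\varphi)$. The integral (5.6) thus becomes $-\frac14\operatorname{Res}f:\!J^2\!:$. By (5.4),
$$\langle(\mathcal S_f-\partial_f)\Psi\rangle=\langle\mathcal S_f\rangle\langle\Psi\rangle\tag{5.7}$$
for all $\Psi$. This extends to all test functions by continuity.

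It remains to show that $\langle\mathcal S_f\rangle=0$. Put $[f_1,f_2]=f_1f_2'-f_2f_1'$. The definition of $D$ gives
$$[\mathcal S_{f_1}-\partial_{f_1},\mathcal S_{f_2}-\partial_{f_2}]=-(\mathcal S_{[f_1,f_2]}-\partial_{[f_1,f_2]}).$$
By (5.7), $\langle\mathcal S_f\rangle$ therefore vanishes on commutators. If $f$ has compact support and $\chi$ is a cutoff equal to $1$ near it, then $2f=[\chi,xf]-[x\chi,f]$. The result follows by continuity. ∎

### 5.4. Comparison with the true moments

Put $\nu=\mu-\rho$. Let $\mathcal T_k$ be the class of $\lambda$-dependent smooth functions on $\mathbb R^k$ with two properties:

- each derivative is bounded by a power of $\ell$;
- for some fixed $\theta<8$, the function vanishes whenever some $x_i\le b-\theta\ell$.

**Proposition 5.2.** *For $\varphi\in\mathcal T_k$, the series $\langle\nu^{\otimes k}(\varphi)\rangle$ is an asymptotic expansion of $\mathbb E\,\nu^{\otimes k}(\varphi)$. In particular, $\mathbb E\,\nu^{\otimes2}(\varphi)=O(\lambda^{o(1)})$ on $\mathcal T_2$, and on $\mathcal T_1$*
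$$\mathbb E\,\nu(\varphi)=\sum_{g=1}^G\sum_k\partial_kF_g\cdot(K_+^{-1}\varphi)^{(k+1)}(b)+O(\lambda^{-2G-1+o(1)}).\tag{5.8}$$

*Proof.* Since $\rho\zeta'=0$, equation (2.6) gives $\mathcal S_f=\nu(\Xi f)+\frac12\nu^{\otimes2}(Df)$, where
$$\Xi f=f\zeta'+(A-W')*(f\rho).$$
For a function $f$ of $k$ variables put $f_i=\partial_{x_i}f|_{x_1=x_i}$. In terms of the moments $\mathcal M_k$ of $\nu$, equation (5.1) becomes
$$\mathcal M_k(\Xi f)=-\tfrac12\mathcal M_{k+1}(Df)+\sum_{i=2}^k\Big(\mathcal M_{k-1}(f_i)+\mathcal M_{k-2}\Big(\int f_i\,\rho(x_i)\,dx_i\Big)\Big),\tag{5.9}$$
with $\Xi$ and $D$ acting on the first variable.

Given $\varphi\in\mathcal T_k$, put $Y=K_+^{-1}\varphi$ in the first variable, and define
$$f=\chi\cdot\frac{(2\pi I_-+I_+)(Y-Y(0))}{2\pi\rho+\zeta'}.$$
Here $\chi$ cuts off to the left of $-\theta'\ell$, where $\theta<\theta'<8$. Lemmas 2.1 and 2.2 show that $\lambda f\in\mathcal T_k$.

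Without the cutoff we would have $f\rho=I_-(Y-Y(0))$ and $f\zeta'=I_+(Y-Y(0))$. Lemma 2.2 would then give $(\Xi f)'=\varphi'$, and so $\Xi f=\varphi$, since both sides vanish at $-\infty$. The part of $I_-(Y-Y(0))$ removed by $\chi$ is negligible with all its derivatives, and decays exponentially at $-\infty$. The same is therefore true of $\Xi f-\varphi$. Up to errors of this kind, $\lambda Df$, $\lambda f_i$ and $\int f_i\rho$ all lie in the classes $\mathcal T$.

Truncate the formal moments at a very high order in $1/\lambda$, and let $d_k$ be their difference from the true moments. By Proposition 5.1, the $d_k$ satisfy (5.9) up to an arbitrarily high power of $1/\lambda$, and $d_0=0$.

Integrating by parts in each variable and using Proposition 3.1(i), we get
$$d_k=O(\lambda^{k/2-s+o(1)})\quad\text{on }\mathcal T_k\text{ for all }k,$$
with $s=0$. If this holds for some $s$, then the three types of term on the right of (5.9) have exponents
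$$\tfrac k2-s-\tfrac12,\qquad\tfrac k2-s-\tfrac32,\qquad\tfrac k2-s-1 .$$
So it holds for $s+\frac12$. Iterating proves the proposition. ∎

## 6. The expansion of the partition function

We can now compute the ratio of consecutive partition functions and deduce the main theorem.

### 6.1. The ratio

Put $\mathcal P(N)=\sqrt{2A}\,P(b)$. By (2.4),
$$\mathcal P(N)\ \text{ is the local minimum value of }\ V-k_2V''-k_3V'''-2ANx,\tag{6.1}$$
and this minimum is attained at $b-k_1$. With $F_g$ as in (5.2), define
$$\Phi_G(N)=-\int^N\mathcal P(N')\,dN'-\frac{p_1}{24}\,b+\sum_{g=1}^GF_g .$$

**Theorem 6.1.** *For the symplectic gas and for every model gas,*
$$\log\frac{Z(N+1)}{Z(N)}=\Phi_G(N+1)-\Phi_G(N)+c_*+O(\lambda^{1-2G}).$$

*Proof.* By Proposition 4.1(i) it is enough to treat model gases. Put
$$\mathcal R=\log\frac{Z(N+1)}{Z(N)}-\Phi_G(N+1)+\Phi_G(N).$$
Let $\chi$ be a smooth cutoff equal to $0$ to the left of $b-6\ell$ and to $1$ to the right of $b-5\ell$.

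*Step 1: $\mathcal R$ tends to a constant.* Three operations leave $\mathcal R$ unchanged:

- adding a constant to $V$;
- translating $x$;
- adding $2Atx$ to $V$ while adding $t$ to all indices.

We may therefore take $N=b=0$ and $V=K_+(\lambda x^2/2+\tau x^3/6)$.

Differentiate in $\lambda$ or $\tau$, keeping $m$ and the wall fixed. The derivative of $\log Z$ is $-\mathbb E\mu(\dot V)$. The contributions of $(1-\chi)\dot V$ for $N$ and $N+1$ cancel up to a negligible error, by Proposition 4.1(ii). By Proposition 3.1(i) we may also cut off $\chi\dot V$ beyond $b+2\ell$, and then apply (5.8).

The formula $M=-K_-^{-1}(1_{x<b}P')$ gives $\partial_N\rho=\sqrt{2A}\,K_-^{-1}\delta_b$. Hence $\partial_N\rho(\chi\dot V)=\dot{\mathcal P}$, up to a negligible error. Since $\dot q_k=-\dot P^{(k+1)}(b)+q_{k+1}\dot b$, the string equation (5.3) gives
$$-\sum_k\partial_kF_g\cdot\dot P^{(k+1)}(b)=\dot F_g-\delta_{g1}\frac{p_1}{24}\dot b .$$
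It follows that $\dot{\mathcal R}=O(\lambda^{-2G-1+o(1)})$.

Thus $\mathcal R$ varies by $O(\lambda^{1-2G})$ as $\tau$ is moved to $0$ and $\lambda$ is doubled. Proposition 4.1(i) allows us to readjust $m$ and the wall after each doubling. Summing over the doublings gives
$$\mathcal R=c_\infty+O(\lambda^{1-2G}),\tag{6.2}$$
where $c_\infty$ depends only on $(\omega,\epsilon)$.

*Step 2: dependence on the kernel.* The set of parameters $(\omega,\epsilon)$ is convex, and $A$ is homogeneous of degree $-1$. So we can join the given parameters to (2.3) by a path along which $A$ is constant. Along such a path $\dot w$ is smooth and exponentially decaying, with
$$\dot w(0)=\dot u(0),\qquad\int\dot w=-4A\dot k_2.$$

Take $V=A\varrho x^2$ and $k=\lfloor\lambda\rfloor$. The derivative of $\log(Z(N+k)/Z(N))$ along the path is
$$\tfrac12k\,\dot w(0)-\tfrac12(\mathbb E_{N+k}-\mathbb E_N)\,\mu^{\otimes2}\big(\dot w(x-y)\big).$$
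By Proposition 4.1(ii) we may insert the factor $\chi(x)\chi(y)$. By Proposition 5.2 we may then replace $\mu$ by $\rho$, with error $O(\lambda^{o(1)})$.

The density for $N+k$ is the translate by $k/\varrho$ of the density for $N$. Where $\chi$ varies, both equal $\varrho$ up to a negligible error. So the derivative is
$$\tfrac12k\,\dot u(0)+2Ak\varrho\,\dot k_2+O(\lambda^{o(1)}).$$

On the other hand $\mathcal P(N)=-AN^2/\varrho-2A\varrho k_2$. Summing (6.2) over $k$ steps gives
$$\log\frac{Z(N+k)}{Z(N)}=kc_\infty+2Ak\varrho\,k_2+\frac A\varrho\int_N^{N+k}t^2\,dt+O(1).$$
Compare the two ends of the path, divide by $k$, and let $\lambda\to\infty$. We find that $c_\infty-\frac12u(0)$ has the same value at both ends.

*Step 3: the elementary kernel.* Take (2.3), with $V=A\varrho x^2$, $m=0$, $N=\lceil20\varrho\ell\rceil$ and no wall. Then
$$e^{-H_0}=\prod_{i<j}(e^{Ax_j}-e^{Ax_i})^2\prod_je^{-A\varrho x_j^2+Ax_j}.$$
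This is the Stieltjes–Wigert ensemble [T]. By Heine's formula,
$$Z(N)=\det_{0\le i,j<N}\Big(\sqrt{\pi/A\varrho}\;e^{A(i+j+1)^2/4\varrho}\Big).$$
Removing row and column factors leaves a Vandermonde determinant, and we obtain
$$\frac{Z(N+1)}{Z(N)}=\sqrt{\frac\pi{A\varrho}}\;e^{A(N+\frac12)^2/\varrho}\prod_{j=1}^N\big(1-e^{-jA/2\varrho}\big).$$
Extending the product to infinity changes its logarithm negligibly. By the modular transformation of the eta function, the logarithm of the ratio is then
$$\log\frac{2\pi}A+\frac{A(N+\frac12)^2}\varrho-\frac{\pi^2\varrho}{3A}+\frac A{48\varrho},$$
up to a negligible error.

For this kernel $k_2=-\pi^2/6A^2$ and $p_1=3A/2$, so the last three terms are exactly $\Phi_G(N+1)-\Phi_G(N)$. Since $u(0)=-2\log A$, we get $c_\infty=\log2\pi+\frac12u(0)=c_*$. By Step 2 this holds for all parameters. ∎

### 6.2. Proof of Theorem 1.1

The constant $c_*$ cancels the prefactor in (3.2). Since $\lambda\asymp\sqrt N$, the errors in Theorem 6.1 are summable over $N$ when the genus is large. Summing, and then discarding the terms of genus above $G$, gives
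$$\log Z_N=\Phi_G(N)+\text{const}+O(N^{-G}),$$
with a constant independent of $G$.

For the polynomial (3.3), the derivative of the function in (6.1) is
$$\frac\pi\Pi\Big(n_0\Big(x+\frac{m_0}{n_0}\Big)^2-2\epsilon_1\epsilon_2\hat N\Big).$$
Hence
$$b=R+\text{const},\qquad\lambda^2=\frac{4\pi n_0\hat N}\Pi,\qquad\frac\tau\lambda=\frac1R,$$
$$\mathcal P(N)=-\frac\pi\Pi\Big(\frac43\epsilon_1\epsilon_2\hat NR+2n_0k_3+2m_0k_2+\frac{m_0^3}{3n_0^2}-\frac{2\epsilon_1\epsilon_2m_0}{n_0}\hat N\Big).$$
Substituting these values, together with (2.4) and (5.2), into $\Phi_G$ gives the stated formula. ∎
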